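\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mC}{\mathrm{mC}_y}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
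\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Toric polar maps and motivic Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fassarella, Medeiros and Salom\~ao showed that the multidegrees of the toric polar map of a projective hypersurface give the Chern--Schwartz--MacPherson class of its complement in the torus. We lift this theorem, for arbitrary hypersurfaces, to $K$-theory and to the derived category. The graph of the map carries a canonical Cohen--Macaulay sheaf of rank one, built from an explicit sequence of ideals, which determines the motivic Chern class and the Hodge-graded cohomology of the complement.

The multidegrees become the diagonal of a triangular array of nonnegative, lower semicontinuous integers. This gives sharp bounds for the $\chi_y$-genus in terms of the Newton polytope. For reduced hypersurfaces, the structure sheaf of the graph can replace our sheaf exactly in the normal crossing case.
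\end{abstract}
\maketitle

\section{Introduction}

Fix $n\geq1$ and a nonzero homogeneous polynomial $f\in\C[x_0,\dots,x_n]$ of degree $k\geq1$. Its \emph{toric polar map} is
\[
T_f\colon\P^n\dashrightarrow\P^n,\qquad x\mapsto(x_0f_{x_0}:\cdots:x_nf_{x_n}).
\]
Put $D=V(f)$ and $\Hcal=V(x_0\cdots x_n)$, and let $U=\P^n\setminus(D\cup\Hcal)$ be the \emph{standard complement}. The graph $\Gamma\subset\P^n\times\P^n$ of $T_f$ is the blow-up of the ideal sheaf $J$ generated by the $x_if_{x_i}$. The \emph{multidegree} $d_i$ is the number of points in which $\Gamma$ meets a general $\P^i\times\P^{n-i}$. Fassarella, Medeiros and Salom\~ao \cite[Theorem~1.2]{FMS} proved that the multidegrees compute the Chern--Schwartz--MacPherson (CSM) class of $U$:
\begin{equation}\label{eq-FMS}
\csm(\mathbf 1_U)=\sum_{i=0}^n(-1)^id_i\,[\P^{n-i}].
\end{equation}

This formula is a toric analogue of Aluffi's formula for the gradient map \cite{Alu}. Its proof rests on the work of Huh \cite{Huh} and of Maxim, Rodriguez, Wang and Wu \cite{MRWW} on varieties of critical points. Liao and Zhang \cite{LZ} have since extended it to other ambient manifolds and, under a transversality condition, to certain free divisors in place of $\Hcal$. All these results concern the CSM class.

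The CSM class is a specialization of the \emph{motivic Chern class} $\mC(U)\in K(\P^n)[y]$ of Brasselet, Sch\"urmann and Yokura \cite{BSY}, whose Euler characteristic is the genus
\[
\chi_y(U)=\sum_{p,q}(-1)^q\dim\gr_F^pH_c^{p+q}(U,\C)\,y^p.
\]
Danilov and Khovanskii \cite{DK} computed this genus for nondegenerate $f$. For arbitrary divisors, Dirks and Musta\c t\u a \cite{DM} related the motivic Chern class of the complement to the Hodge ideals. The graded module behind their formula lives on a characteristic variety, which is reducible in general. We ask whether $\mC(U)$ can be read from the irreducible variety $\Gamma$, and whether the sign pattern in \eqref{eq-FMS} survives.

\smallskip
Both answers are affirmative, with no hypothesis on $f$. Here is the numerical form of the result.

\begin{theorem}\label{thm-A}
There are unique integers $d_{ij}$ such that
\begin{equation}\label{eq-A}
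\mC(U)=\sum_{0\leq j\leq i\leq n}(-1)^{i-j}\,d_{ij}\;y^j(1+y)^{n-j}\,[\Ocal_{\P^{n-i}}(-1)].
\end{equation}
They have the following properties.
\begin{enumerate}[\rm(a)]
\item $d_{ii}=d_i$.
\item $d_{ij}\geq0$, and $d_{ij}>0$ if and only if $d_j>0$.
\item Each $d_{ij}$ is a Zariski lower semicontinuous function of $f$.
\item Let $P$ be the Newton polytope of $f$, and write $\#(bP\cap\Z^{n+1})=\sum_j\varphi_j(P)\binom{b-1}{j}$ for $b\geq1$. Then
\[
\chi_y(U)=\sum_{j=0}^n(-1)^{n-j}d_{nj}\,y^j(1+y)^{n-j},\qquad 0\leq d_{nj}\leq\varphi_j(P).
\]
A general polynomial with Newton polytope $P$ attains all the upper bounds.
\end{enumerate}
\end{theorem}

Only the diagonal terms of \eqref{eq-A} contribute to the CSM class, so (a) contains \eqref{eq-FMS}; see \S\ref{sub-basic}. The case $j=n$ of (d) is Kouchnirenko's bound by the normalized volume.

The $d_{ij}$ are the coefficients of the class of a sheaf on $\Gamma$, which can be written down directly from $f$. On the chart $x_0=1$ consider the formal product $\Phi=f^{s_0}x_1^{s_1}\cdots x_n^{s_n}$. Let $\Dcal[s]$ be the ring of differential operators in $x_1,\dots,x_n$ with coefficients in $\C[x,s]$. Call $u\in\Ocal(U)[s_0,\dots,s_n]$ \emph{admissible} if
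\[
\beta(s)\,u\,\Phi\in\Dcal[s]\,\Phi
\]
for some polynomial $\beta$ with nonnegative real coefficients and $\beta(0)>0$. Writing $u_b$ for the part of $u$ of degree $b$ in $s$, set
\begin{equation}\label{eq-Ib}
I_b=\bigl\{u_b(-f,\,x_1f_{x_1},\dots,x_nf_{x_n})\ \big|\ u\text{ admissible},\ \deg_su\leq b\bigr\}.
\end{equation}
The other charts are treated symmetrically. We call the $I_b$ \emph{higher adjoint ideals}, because $I_1$ is the adjoint ideal of $D$ when $x_0\cdots x_nf$ is squarefree.

\begin{theorem}\label{thm-B}
The $I_b$ glue to ideal sheaves on $\P^n$. They satisfy $I_0=\Ocal$ and $JI_b\subseteq I_{b+1}$, with equality for $b\geq n-1$. Moreover:
\begin{enumerate}[\rm(a)]
\item $\bigoplus_bI_b$ is a maximal Cohen--Macaulay module over the Rees algebra $\bigoplus_bJ^b$. In particular, $\bigoplus_bI_b(kb-n-1)$ defines a Cohen--Macaulay sheaf $\Mcal$ of rank one on $\Gamma$.
\item In $K(\P^n)((y^{-1}))$ we have
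\[
\mC(U)=\frac{(1+y)^{n+1}}{y}\sum_{b\geq0}(-y)^{-b}\,[I_b(kb-n-1)].
\]
The class $[\Mcal]\in K(\P^n\times\P^n)$ is the value of $y^{-n}\mC(U)$ at $y=-[\Ocal(0,1)]$, and it determines $\mC(U)$.
\item If $\pi\colon Y\to\P^n$ is a log resolution of $D\cup\Hcal$ with boundary $E=Y\setminus U$, then
\[
R\pr_{1*}\bigl(\Mcal\otimes\pr_2^*\Omega^{n-p}_{\P^n}(n-p)\bigr)\cong R\pi_*\Omega^p_Y(\log E)(-E)
\]
for $0\leq p\leq n$. Consequently, for every $q$,
\[
\gr^p_FH^{p+q}_c(U,\C)\cong H^q\bigl(\Gamma,\Mcal\otimes\pr_2^*\Omega^{n-p}_{\P^n}(n-p)\bigr).
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm-main} extends (a) and the first formula in (b) to any smooth variety with a simple normal crossing divisor in place of $\Hcal$. One might hope to use just the powers of $J$, that is, the structure sheaf of $\Gamma$. We determine exactly when this works.

\begin{theorem}\label{thm-C}
If $x_0\cdots x_nf$ is squarefree, the following are equivalent:
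\begin{enumerate}[\rm(a)]
\item $D\cup\Hcal$ has normal crossings (not necessarily simple);
\item $I_b=J^b$ for all $b$;
\item $[\Mcal]=[\Ocal_\Gamma(-n-1,0)]$ in $K(\P^n\times\P^n)$.
\end{enumerate}
\end{theorem}

In fact $[\Ocal_\Gamma]$ does not determine $\mC(U)$, already for plane cubics (Example~\ref{ex-cubics}).

\smallskip
We obtain $\Mcal$ by pushing forward the Koszul complex of a universal logarithmic form from a resolution. The proof uses neither \eqref{eq-FMS} nor \cite{MRWW}, but several of its ideas have earlier sources. The Koszul complex appears for arrangements in \cite{CDFV}. The estimate for its support goes back to Ginzburg's families of Lagrangian varieties \cite{Gin}. Combining such an estimate with vanishing and duality is familiar from generic vanishing theory \cite{PoS}, and our derivation of signs from vanishing follows Brion \cite{Bri}.

The ideals $I_b$ are logarithmic relatives of higher multiplier ideals \cite{SY}, which Chen and Musta\c t\u a \cite{CM} approach through logarithmic forms. For one function, the corresponding Cohen--Macaulay property is implicit in M.~Saito's theory of Hodge modules. The modules $V_\nu$ in \S\ref{sub-ideals} are modelled on the multivariate $V$-filtrations of Sabbah \cite{Sab} and of Davis and Yang \cite{DY}, who also study their Hodge filtrations. Our local statements may well be accessible through that theory too; we prove them directly.

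\smallskip
Section~\ref{sec-CM} constructs Cohen--Macaulay sheaves on varieties of critical points. Section~\ref{sec-mC} identifies them with the ideals \eqref{eq-Ib} and proves Theorem~\ref{thm-B}. Section~\ref{sec-app} deduces Theorems~\ref{thm-A} and~\ref{thm-C}, and establishes the sign pattern for all smooth very affine varieties.

\section{A Cohen--Macaulay sheaf on the variety of critical points}\label{sec-CM}

In this section $X$ is an irreducible complex variety of dimension $n$, and $B$ is an effective Cartier divisor whose complement $U$ is smooth. A \emph{log resolution} is a projective birational morphism $\pi\colon Y\to X$, an isomorphism over $U$, with $Y$ smooth and $E=Y\setminus U=\sum E_i$ a simple normal crossing divisor. For a $\Q$-Cartier divisor $\Delta$ supported on $B$, put
\[
\Omega^p_\Delta=\Omega^p_Y(\log E)\otimes\Ocal_Y(\lfloor\pi^*\Delta\rfloor).
\]
Throughout, $\epsilon$ is a sufficiently small positive rational number. Thus $\Omega^p_{-\epsilon B}=\Omega^p_Y(\log E)(-E)$. If $\Delta'=-\Delta-\epsilon B$, then $\lfloor\pi^*\Delta\rfloor+\lfloor\pi^*\Delta'\rfloor=-E$, so the wedge product is a perfect pairing
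\begin{equation}\label{eq-pairing}
\Omega^p_\Delta\otimes\Omega^{n-p}_{\Delta'}\longrightarrow\omega_Y.
\end{equation}

We need a standard form of the logarithmic Akizuki--Nakano theorem. A $\Q$-divisor is \emph{semiample} if a positive multiple of it is base point free.

\begin{lemma}\label{lem-van}
Suppose that $U$ is affine, that $X$ is projective over an affine variety, and that $\Delta$ is semiample. Then $H^q(Y,\Omega^p_\Delta)=0$ for $p+q>n$. In particular, this holds for every $\Delta$ if $X$ is affine.
\end{lemma}

\begin{proof}
We may take $X=Y$. Assume first that $Y$ is projective. If $\mathcal L^{\otimes c}\cong\Ocal(\sum a_iE_i)$ with $0\leq a_i<c$, then $H^q(Y,\Omega^p_Y(\log E)\otimes\mathcal L^{-1})$ is a subquotient of the degree $p+q$ cohomology of the associated \'etale cyclic cover of $U$; see \cite[\S\S2--4, especially Theorem~3.2]{EV}. The cover is affine, so this group vanishes for $p+q>n$.

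Choose $c$ sufficiently divisible and a general, possibly empty, $G\in|c\Delta|$. The bundle $\mathcal L=\Ocal(G-\lfloor\Delta\rfloor)$ satisfies $\mathcal L^{\otimes c}\cong\Ocal((c-1)G+c(\Delta-\lfloor\Delta\rfloor))$, and $U\setminus G$ is affine. The preceding fact, applied to $E+G$, gives the desired vanishing for the first term of
\[
0\to\Omega^p_Y(\log(E+G))\otimes\mathcal L^{-1}\to\Omega^p_\Delta\to\Omega^p_G(\log E|_G)(\lfloor\Delta|_G\rfloor)\to0.
\]
Induction on $n$ gives it for the last term.

In general, let $g\colon Y\to\C^m$ be projective and let $\psi$ be a morphism to a projective space with $\psi^*\Ocal(1)\cong\Ocal(c\Delta)$. Choose a smooth projective compactification $\bar Y$ of $Y$ such that $\bar Y\setminus U$ has simple normal crossings, $\psi$ extends, and $g$ extends to $\bar g\colon\bar Y\to\P^m$. Then $Y=\bar g^{-1}(\C^m)$. The rational section of $\psi^*\Ocal(1)$ with divisor $c\Delta$ defines a semiample extension $\bar\Delta$ supported off $U$. The projective case gives $H^q(\bar Y,\Omega^p_{\bar\Delta}\otimes\bar g^*\Ocal(a))=0$ for $p+q>n$ and all $a\geq0$. Taking $a\gg0$ shows that $R^q\bar g_*\Omega^p_{\bar\Delta}=0$, and the lemma follows.
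\end{proof}

Let $\Pcal$ be a vector bundle of rank $N$ on $X$ with a homomorphism $\Pcal|_U\to\Omega^1_U$. We call $\Pcal$ \emph{logarithmic} if, locally on $X$, there are regular functions $g_1,\dots,g_r$ such that $U=\{g_1\cdots g_r\neq0\}$ and the image of $\Pcal$ in the rational $1$-forms is generated by $d\Ocal_X$ and the $dg_l/g_l$. In that case $\Pcal|_U\to\Omega_U^1$ is surjective. The closure of its kernel in the total space of $\Pcal$ is the \emph{variety of critical points} $\Lambda$. It is irreducible of dimension $N$.

Put $\Scal=\Sym\Pcal^\vee$. The map $\pi^*\Pcal\to\Omega^1_Y(\log E)$ is a section $\theta$ of $\Omega^1_Y(\log E)\otimes\pi^*\Pcal^\vee$. Multiplication by $\theta$ defines a Koszul complex of graded modules
\[
K^\Delta=\bigl[\,\Omega^0_\Delta\otimes\pi^*\Scal(-n)\to\Omega^1_\Delta\otimes\pi^*\Scal(1-n)\to\cdots\to\Omega^n_\Delta\otimes\pi^*\Scal\,\bigr],
\]
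placed in degrees $-n,\dots,0$. Over $U$ it resolves $\omega_U\otimes\Ocal_\Lambda$. The basic example has $X$ closed in $\C^m$, $\Scal=\Ocal_X[\xi_1,\dots,\xi_m,s_1,\dots,s_r]$ and
\begin{equation}\label{eq-theta}
\theta=\sum_{i=1}^m\xi_i\,dx_i+\sum_{l=1}^rs_l\,\frac{dg_l}{g_l}.
\end{equation}

\begin{theorem}\label{thm-CM}
Let $\Pcal$ be logarithmic. Then $R^i\pi_*K^\Delta=0$ for $i\neq0$, and $M^\Delta=R^0\pi_*K^\Delta$ is a Cohen--Macaulay $\Scal$-module of dimension $N$. Restriction to $U$ is injective on sections of $M^\Delta$, and its image does not depend on $\pi$. In particular, $M^\Delta$ is a torsion-free $\Ocal_\Lambda$-module of rank one. In the case \eqref{eq-theta}, it is free over $\C[s_1,\dots,s_r]$.
\end{theorem}

The proof needs a dimension estimate. In the case \eqref{eq-theta}, the residue of $\theta$ along $E_i$ is
\[
\rho_i(s)=\sum_l\ord_{E_i}(g_l)\,s_l,
\]
a nonzero linear form with nonnegative integer coefficients.

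\begin{lemma}\label{lem-supp}
In the case \eqref{eq-theta}, let $\Sigma\subset\C^{2m}\times\C^r$ be the image of the zero locus of $\theta$ in $Y\times\C^{m+r}$. Every fiber of $\Sigma\to\C^r$ has dimension at most $m$. The part of $\Sigma$ over $X\setminus U$ has dimension less than $m+r$.
\end{lemma}

\begin{proof}
Fix $s$. Let $Z$ be a smooth irreducible locally closed subset of the zero locus of $\theta$ in $Y\times\C^m\times\{s\}$, lying over a single stratum $Y'$ of $(Y,E)$. Then $\rho_i(s)=0$ for each $E_i\supseteq Y'$. The closed form $\sigma=\sum s_l\,dg_l/g_l$ is therefore regular near $Y'$.

At each point of $Z$, the covector $\sum\xi_i\,dx_i+\sigma$ vanishes on the tangent space of $Y'$. Hence $\sum\xi_i\,dx_i=-\sigma$ on $Z$, and so $\sum d\xi_i\wedge dx_i=0$ on $Z$. By generic smoothness, the image of $Z$ in $\C^{2m}$ is generically isotropic, and has dimension at most $m$. Finitely many such $Z$ cover the fiber, which proves the first claim. The second follows, since the part of $\Sigma$ over $X\setminus U$ maps into the hyperplanes $\rho_i=0$.
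\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-CM}]
The assertions are local, so let $X$ be affine. Suppose that free modules $\Pcal,\Pcal'$ have the same image in the rational forms. After an automorphism, the sum map on $\Pcal\oplus\Pcal'$ is the given map on $\Pcal$ and zero on $\Pcal'$. Passing from $\Pcal$ to $\Pcal\oplus\Pcal'$ thus only adjoins polynomial variables to $K^\Delta$, and the same is true starting from $\Pcal'$. We may therefore assume \eqref{eq-theta}, with $N=m+r$.

Regard $C=R\pi_*K^\Delta$ and $C'=R\pi_*K^{\Delta'}$ as complexes over $A=\C[x,\xi,s]$. Their cohomology modules are finitely generated. They vanish in positive degrees by Lemma~\ref{lem-van}. They are supported on $\Sigma$, which has codimension at least $m$ by Lemma~\ref{lem-supp}. By \eqref{eq-pairing} and Grothendieck duality for the proper map $Y\times\C^N\to\C^m\times\C^N$,
\begin{equation}\label{eq-dual}
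C\cong R\mathrm{Hom}_A(C',A)[m],\qquad C'\cong R\mathrm{Hom}_A(C,A)[m].
\end{equation}
A finite module supported in codimension at least $m$ has $\mathrm{Ext}^i_A(-,A)=0$ for $i<m$. The right-hand sides of \eqref{eq-dual} therefore have no cohomology in negative degrees. So $C$ and $C'$ are modules, and $\mathrm{Ext}^i_A(M^\Delta,A)=0$ for $i\neq m$. This says that $M^\Delta$ is Cohen--Macaulay of pure dimension $N$.

By Lemma~\ref{lem-supp}, no associated point of $M^\Delta$ lies over $X\setminus U$, which gives the injectivity. The same lemma gives $\dim M^\Delta/(s_1,\dots,s_r)M^\Delta\leq N-r$. Hence $s_1,\dots,s_r$ has no higher Koszul homology on $M^\Delta$. A graded $\C[s]$-module that is bounded below and has $\mathrm{Tor}_1(\C,-)=0$ is free.

Finally, let a second log resolution dominate $Y$ and give modules $\widetilde M^\Delta$. Pulling back forms yields inclusions $M^\Delta\subseteq\widetilde M^\Delta$ and $M^{\Delta'}\subseteq\widetilde M^{\Delta'}$. The duality \eqref{eq-dual} turns the latter into a map $\widetilde M^\Delta\to M^\Delta$ that is the identity over $U$. Thus $M^\Delta=\widetilde M^\Delta$.
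\end{proof}

\section{The motivic Chern class of the standard complement}\label{sec-mC}

\subsection{Basic definitions}\label{sub-basic}
Let $K(X)$ denote the Grothendieck group of coherent sheaves. The motivic Chern class \cite{BSY} assigns an element of $K(X)[y]$ to each variety over $X$. It is additive over stratifications, commutes with proper push-forward, and equals $\sum_p[\Omega^p_X]y^p$ on the identity of a smooth variety. In the setting of Section~\ref{sec-CM}, the exact sequence
\[
0\to\Omega^p_Y(\log E)(-E)\to\Omega_Y^p\to\bigoplus_i\Omega^p_{E_i}\to\bigoplus_{i<j}\Omega^p_{E_i\cap E_j}\to\cdots
\]
gives the well-known formula
\begin{equation}\label{eq-mC}
\mC(U)=\sum_{p=0}^n[R\pi_*\Omega^p_Y(\log E)(-E)]\,y^p.
\end{equation}

According to \cite{BSY}, the rational CSM class is obtained from $\mC(U)$ by applying the Todd transformation, dividing the component of dimension $l$ by $(1+y)^l$, and setting $y=-1$. The $(i,j)$ term of \eqref{eq-A} has components only in dimensions $l\leq n-i\leq n-j$. It therefore contributes $0$ if $j<i$, and $(-1)^id_{ii}[\P^{n-i}]$ if $j=i$. This is how Theorem~\ref{thm-A} implies \eqref{eq-FMS}.

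\subsection{Higher adjoint ideals}\label{sub-ideals}
Let $X$ be smooth of dimension $n\geq1$, let $H$ be a simple normal crossing divisor, and let $D$ be any effective divisor. Put $B=D+H$. For a local equation $f$ of $D$, let $J$ be the ideal generated by $f$ and the $\delta(f)$ with $\delta\in T_X(-\log H)$. For $(X,H)=(\P^n,\Hcal)$ this is the ideal of the introduction, by Euler's formula.

Glue the local bundles $\Omega_X^1(\log H)\oplus\Ocal_Xe_f$ by the rule $e_{uf}=e_f+du/u$ for units $u$, and send $e_f$ to $df/f$. The result is a logarithmic bundle $\Pcal$ of rank $n+1$. The coefficient $s_0$ of $e_f$ is a global section of $\Pcal^\vee$, and $\Pcal^\vee/\Ocal_Xs_0=T_X(-\log H)$. On $\Lambda$, the coordinate corresponding to $\delta$ equals $-s_0\delta(f)/f$. Hence
\[
\Ocal_\Lambda=\bigoplus_{b\geq0}J^b(bD)\,s_0^b .
\]
Write $K=K^{-\epsilon B}$ and $M=M^{-\epsilon B}$. By Theorem~\ref{thm-CM} there are fractional ideals $I_b$ such that
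\begin{equation}\label{eq-M}
M=\bigoplus_{b\geq0}M_b,\qquad M_b=\omega_X\otimes I_b(bD)\,s_0^b.
\end{equation}
We take this as the definition of $I_b$. Proposition~\ref{prop-explicit} will show that it agrees with \eqref{eq-Ib}.

For reduced $D$, the \emph{adjoint ideal} $\adj(D)\supseteq\Ocal_X(-D)$ is defined by $\adj(D)\,\omega_D=\mu_*\omega_{\widetilde D}$, where $\mu\colon\widetilde D\to D$ is a resolution.

\begin{proposition}\label{prop-basic}
We have $I_b\subseteq I_0=\Ocal_X$ and $JI_b\subseteq I_{b+1}$, with equality in the latter for $b\geq n-1$. Where $B_{\mathrm{red}}$ has normal crossings, $I_b=J^b$. If $B$ is reduced, then $I_1=\adj(D)$.
\end{proposition}

\begin{proof}
We have $M_0=\pi_*\omega_Y=\omega_X$, and the module structure gives $JI_b\subseteq I_{b+1}$. By Lemma~\ref{lem-van}, the first page of the spectral sequence for $R\pi_*K$ vanishes in positive total degree. So $M$ has a filtration whose graded pieces are quotients of $R^q\pi_*\Omega^{n-q}_{-\epsilon B}\otimes\Scal(-q)$. Since $R^q\pi_*=0$ for $q\geq n$, the module $M$ is generated in degrees at most $n-1$.

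Where $B_{\mathrm{red}}$ has normal crossings, we may pass to an \'etale neighborhood and take $\pi$ to be the identity. Then $M$ is generated in degree $0$, so $I_b=J^b$. This holds outside codimension two, and the normality of $X$ gives $I_b\subseteq\Ocal_X$ everywhere.

Let $B$ be reduced. Choose $\pi$ so that the strict transform $\widetilde D$ is smooth, and put $E'=E-\widetilde D$. The sheaf $I_1\omega_D=M_1/s_0M_0$ is the derived direct image of the degree one part of $K/s_0K$. This is the two-term complex given by the composition
\[
\Omega_Y^{n-1}(\log E)(-E)\hookrightarrow\Omega_Y^{n-1}(\log E')(-E')\xrightarrow{\ \gamma\ }\omega_Y\otimes\pi^*T_X(-\log H).
\]
Here the middle term is $\omega_Y\otimes T_Y(-\log E')$ and $\gamma=\pm d\pi$.

We claim that $R\pi_*\gamma$ is an isomorphism. Its target is $\Omega_X^{n-1}(\log H)(-H)$, as $R\pi_*\omega_Y=\omega_X$. For its source, write $E'=\pi^{-1}(H\cup Z)$, where $\dim Z\leq n-2$ and $\pi$ is an isomorphism off $Z$. The Du Bois complex \cite[\S7.3]{PeS} fits into an exact triangle
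\[
R\pi_*\Omega_Y^{n-1}(\log E')(-E')\to\Omega_X^{n-1}\to\underline\Omega^{n-1}_{H\cup Z}\xrightarrow{+1}.
\]
By Mayer--Vietoris and the bound on $\dim Z$, the last term is $\underline\Omega^{n-1}_H$. So the source is also $\Omega_X^{n-1}(\log H)(-H)$. The map is generically $\pm1$, which proves the claim.

The cokernel of the first inclusion is $\omega_{\widetilde D}$. We obtain an isomorphism $I_1\omega_D\cong\pi_*\omega_{\widetilde D}$, which at general points of $D$ is the Poincar\'e residue up to sign. These two subsheaves of $\omega_D$ are therefore equal.
\end{proof}

\begin{proposition}\label{prop-explicit}
If $X=\C^n$, $H=V(x_1\cdots x_n)$ and $D=V(f)$, then the ideals in \eqref{eq-M} are given by \eqref{eq-Ib}.
\end{proposition}

\begin{proof}
Put $g=x_1\cdots x_nf$ and $R=\Ocal(U)[s_0,\dots,s_n]$. In this proof we use the form
\[
\theta=\sum_{i=1}^n\xi_i\,dx_i+\frac{d\Phi}{\Phi}=\sum_{i=1}^n(x_i\xi_i+s_i)\frac{dx_i}{x_i}+s_0\frac{df}f,
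\]
which is of type \eqref{eq-theta}. The second expression shows that the module attached to $\theta$ and $-\epsilon B$ is $M[\xi_1,\dots,\xi_n]$.

\emph{Step 1: a filtration of $R$.} For $\nu\in\Z$ consider the complex
\[
C_\nu=\bigl(g^\nu\,\Omega^\bullet_Y(\log E)(-E)[\xi,s],\ d+\theta\wedge\bigr),
\]
in degrees $-n,\dots,0$. Filter it by giving a $p$-form of degree $c$ in $(\xi,s)$ the weight $c+n-p$. The associated graded complex is the Koszul complex for $\theta$ and $\Delta=-(\nu+\epsilon)B$. By Theorem~\ref{thm-CM}, the hypercohomology of $C_\nu$ is concentrated in degree $0$. It is a filtered module $V_\nu$ whose associated graded is the module of that theorem. In particular, $\gr V_0=M[\xi]$. Lifting a homogeneous basis shows that $V_0$ is free over $\C[s]$.

Over $U$, the hypercohomology is identified with $R$ by
\[
\xi^au\,dx_1\wedge\dots\wedge dx_n\longmapsto\Phi^{-1}(-\partial)^a(u\Phi),
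\]
and the filtration becomes the degree in $s$. The map $\gr V_\nu\to\gr R$ is injective by Theorem~\ref{thm-CM}. So $V_\nu\subseteq R$, with the induced filtration.

The operators $-\xi_i$ and $x_i+\partial/\partial\xi_i$ commute with the differential of $C_\nu$. They act on $R\Phi$ as $\partial_i$ and $x_i$. Hence $V_\nu\Phi$ is a $\Dcal[s]$-module, finitely generated because $\gr V_\nu$ is. It contains $g^\nu\Phi$, so $\bigcup_\nu V_\nu=R$ and $\Dcal[s]\Phi\subseteq V_0\Phi$. The substitution $\eta(s)\mapsto g^\nu\eta(s_0+\nu,\dots,s_n+\nu)$ is an isomorphism $C_0\to C_\nu$. Applying it to a finite set of generators of $V_0$ gives
\begin{equation}\label{eq-sandwich}
V_\nu\Phi\subseteq\Dcal[s]\Phi\subseteq V_0\Phi\qquad\text{for }\nu\gg0.
\end{equation}

\emph{Step 2: $V_0$ is the set of admissible elements.} Pass from $C_\nu$ to $C_{\nu+1}$ by twisting down one component $E_i$ at a time. Each successive quotient has the form $\Omega_Y^\bullet(\log E)(-\sum c_jE_j)|_{E_i}[\xi,s]$, where
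\[
\nu\ord_{E_i}(g)<c_i\leq(\nu+1)\ord_{E_i}(g).
\]
Take local coordinates adapted to $E$, with $E_i=\{z=0\}$. By Cartan's formula, contraction with $z\partial_z$ is a homotopy on this quotient between $0$ and multiplication by $\rho_i(s)+c_i$. This linear form thus kills the cohomology sheaves, and a power of it kills the hypercohomology. Consequently $V_\nu/V_{\nu+1}$ is killed by a product of forms $\rho_i+c$, with $c>0$ if $\nu\geq0$, and $c\leq0$ if $\nu<0$.

Together with \eqref{eq-sandwich}, this shows that every element of $V_0$ is admissible. Conversely, let $u$ be admissible, so that $\beta u\in V_0$ for some $\beta$ with no zero in $\mathbb R_{\geq0}^{n+1}$. Since $u\in V_\nu$ for some $\nu<0$, we also have $\beta'u\in V_0$, where $\beta'$ is a product of forms $\rho_i+c$ with $c\leq0$. Each such form has a zero in $\mathbb R_{\geq0}^{n+1}$, so $\beta$ and $\beta'$ are coprime. In the free module $V_0$, the identity $\beta'(\beta u)=\beta(\beta'u)$ forces $\beta u\in\beta V_0$. Hence $u\in V_0$.

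\emph{Step 3: leading forms.} The leading forms of admissible elements make up
\[
\gr V_0=\bigoplus_{b,a}I_b\,f^{-b}s_0^b\,\xi^a\subseteq\gr R,\qquad\text{where }\ \xi_i=-\frac{s_i}{x_i}-\frac{s_0f_{x_i}}{f}.
\]
The substitution $s_0=-f$, $s_i=x_if_{x_i}$ kills every $\xi_i$. It therefore maps the part of degree $b$ onto $I_b$.
\end{proof}

\begin{example}
For $f=x_1+x_2$ on $\C^2$ we have
\[
(s_0+s_1+s_2+1)\,\frac{s_0}{f}\,\Phi=\sum_{i=1}^2\partial_i(x_i\partial_i-s_i)\,\Phi.
\]
So $s_0/f$ is admissible and $I_1=\Ocal$, whereas $J=(x_1,x_2)$.
\end{example}

\subsection{Main result}\label{sub-main}

\begin{theorem}\label{thm-main}
Let $X$ be a smooth variety, $H$ a simple normal crossing divisor and $D$ any effective divisor. Then $\bigoplus I_b$ is a maximal Cohen--Macaulay module over $\bigoplus J^b$, and
\[
\mC\bigl(X\setminus(D\cup H)\bigr)=\mC(X\setminus H)\cdot(1+y^{-1})\sum_{b\geq0}(-y)^{-b}\,[I_b(bD)]
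\]
in $K(X)((y^{-1}))$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm-CM} and \eqref{eq-M}. Put $z=-1/y$. Take classes in each degree of $M\cong R\pi_*K$ and use \eqref{eq-mC}. This gives
\[
\sum_b[M_b]z^b=y^{-n}\mC(U)\sum_b[\Sym^b\Pcal^\vee]z^b.
\]
The inverse of the last series is $(1+y^{-1})\sum_q[\bigwedge^qT_X(-\log H)]y^{-q}$. It remains to note that
\[
\sum_q\Bigl[\omega_X\otimes\textstyle\bigwedge^qT_X(-\log H)\Bigr]y^{n-q}=\displaystyle\sum_p[\Omega_X^p(\log H)(-H)]\,y^p=\mC(X\setminus H).\qedhere
\]
\end{proof}

Return for a moment to the setting of Section~\ref{sec-CM}, and suppose that $\Pcal=W\otimes\Ocal_X$ is trivial of rank $N>n$. Let $\P(W)$ be the space of lines in $W$. Then $M^\Delta$ defines a sheaf $\Mcal^\Delta$ on $\P(\Lambda)\subseteq X\times\P(W)$, and Theorem~\ref{thm-CM} gives
\begin{equation}\label{eq-res}
\Mcal^\Delta\cong R(\pi\times1)_*\bigl[\,\Omega^0_\Delta\boxtimes\Ocal(-n)\to\cdots\to\Omega^n_\Delta\boxtimes\Ocal\,\bigr].
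\end{equation}
We write $\Mcal=\Mcal^{-\epsilon B}$ and $\Ncal=\Mcal^0$. By \eqref{eq-mC},
\begin{equation}\label{eq-class}
[\Mcal]=y^{-n}\mC(U)\big|_{y=-[\Ocal(0,1)]}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
The opening assertions follow from Propositions~\ref{prop-basic} and~\ref{prop-explicit}. For $(X,H)=(\P^n,\Hcal)$, the bundle $\Pcal$ of \S\ref{sub-ideals} is trivial, with $W=\C^{n+1}$ and
\begin{equation}\label{eq-toric}
\theta=\sum_{i=0}^nw_i\frac{dx_i}{x_i}-\frac{w_0+\dots+w_n}{k}\,\frac{df}{f}.
\end{equation}
For $x\in U$ and $w\neq0$, this form vanishes exactly when $[w]=T_f(x)$. Hence $\P(\Lambda)=\Gamma$.

Since $\mC(\P^n\setminus\Hcal)=(1+y)^n[\Ocal(-n-1)]$, Theorem~\ref{thm-main} gives (a) and the formula in (b). The description of $[\Mcal]$ is \eqref{eq-class}. It determines $\mC(U)$ because the classes $[\Ocal(0,-j)]$, $0\leq j\leq n$, are a basis over $K(\P^n)$.

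For (c), tensor \eqref{eq-res} with $\pr_2^*\Omega^{n-p}_{\P^n}(n-p)$. The term in degree $p'-n$ becomes $\Omega^{p'}_{-\epsilon B}\boxtimes\Omega_{\P^n}^{n-p}(p'-p)$. By Bott's formula the second factor has no cohomology unless $p'=p$, when its only cohomology is $H^{n-p}=\C$. This proves the first isomorphism. The second follows from the standard identification $\gr_F^pH_c^{p+q}(U,\C)=H^q(Y,\Omega_Y^p(\log E)(-E))$.
\end{proof}

\section{Applications}\label{sec-app}

\subsection{Signs}
We work in the setting of Section~\ref{sec-CM}, with $\Pcal=W\otimes\Ocal_X$ of rank $N>n$. Assume that $X$ is closed in $\P^m\times S$ with $S$ affine, and that $x_0$ does not vanish on $U$. Then $U$ is affine.

\begin{lemma}\label{lem-slice}
Let $a,j\geq0$. Let $L$ be cut out by $a$ general linear forms on $\P^m$ and $N-1-n+j$ general linear forms on $\P(W)$. If $\Delta$ is semiample, then $H^q(\Mcal^\Delta(a,j)|_L)=0$ for $q>0$.
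\end{lemma}

\begin{proof}
General linear forms are a regular sequence on any given coherent sheaf. So $\Mcal^\Delta(a,j)|_L$ has a left Koszul resolution by sums of sheaves $\Mcal^\Delta(a',b)$ with $a'\geq0$ and $b\geq n+1-N$. It suffices to show that these have no higher cohomology. We use \eqref{eq-res}. The bundles $\Ocal(b+p-n)$ on $\P(W)$ have no higher cohomology, since $b+p-n>-N$. Now apply Lemma~\ref{lem-van} to $\Delta+a'V(x_0)$.
\end{proof}

\begin{proposition}\label{prop-signs}
Let $S$ be a point, and let $L_{ij}$ be the space $L$ of Lemma~\ref{lem-slice} for $a=n-i$. Then \eqref{eq-A} holds in $K(\P^m)[y]$ with
\[
d_{ij}=h^0\bigl(\Ncal(n-i,j)|_{L_{ij}}\bigr).
\]
In particular, $d_{ij}\geq0$, and $d_{ii}$ is the number of points of $\P(\Lambda)\cap L_{ii}$.
\end{proposition}

\begin{proof}
The class $\mC(U)$ has degree at most $n$ in $y$ and is supported in dimension at most $n$. So it has a unique expansion $\sum_{0\leq i,j\leq n}c_{ij}\,y^j(1+y)^{n-j}[\Ocal_{\P^{n-i}}(-1)]$. By \eqref{eq-class},
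\[
[\Mcal]=\sum_{i,j}c_{ij}\,[\Ocal_{\P^{n-i}}(-1)\boxtimes\Ocal_{\P^{N-1-n+j}}].
\]
Since $\chi(\Ocal_{\P^l}(-1))$ is $1$ for $l=0$ and $0$ for $l>0$, we get $c_{ij}=\chi(\Mcal(0,-1)|_{L_{ij}})$.

We apply Serre duality on $Y\times\P(W)$, which has dimension $n+N-1$. By \eqref{eq-pairing}, the functor $\mathcal Hom(-,\omega_{Y\times\P(W)})$ takes the complex \eqref{eq-res} for $\Mcal(0,-1)$ to the one for $\Ncal(0,n+1-N)$, shifted by $n$. The Koszul complex of $L_{ij}$ is self-dual up to the twist $(n-i,N-1-n+j)$ and a shift by $N-1-i+j$. Therefore
\[
c_{ij}=(-1)^{i-j}\chi\bigl(\Ncal(n-i,j)|_{L_{ij}}\bigr).
\]
By Lemma~\ref{lem-slice}, this Euler characteristic equals $h^0$.

The intersection $\P(\Lambda)\cap L_{ij}$ is empty or of dimension $i-j$, so $c_{ij}=0$ for $j>i$. For $j=i$ it consists of reduced points over $U$, where $\Ncal$ is invertible on $\P(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}(a),(b)]
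Apply Proposition~\ref{prop-signs} to \eqref{eq-toric}, so that $L_{ij}=\P^i\times\P^{n-j}$. Only the criterion for $d_{ij}>0$ remains. If $d_j=0$, then a general $\P^{n-j}$ misses $\pr_2(\Gamma)$, and $d_{ij}=0$. If $d_j>0$, then $L_{ij}$ meets $\Gamma$ at a point over $U$. The invariant volume form of the torus is a section of $\omega_Y(E)$. It gives a global section of $\Ncal$ that vanishes nowhere over $U$. Multiplying it by a general section of $\Ocal(n-i,j)$ shows that $d_{ij}>0$.
\end{proof}

\begin{remark}
Let $U\subsetneq(\C^*)^m$ be any smooth irreducible closed subvariety. Take for $X$ its closure in $\P^m$, and for $W$ the space of invariant $1$-forms. Proposition~\ref{prop-signs} shows that $\mC(U)$ has the form \eqref{eq-A} with all $d_{ij}\geq0$. The diagonal terms recover the formula of \cite{Huh,MRWW} for the CSM class of $U$. Smoothness cannot be dropped, since $(-1)^n\chi(U)$ can be negative for singular very affine varieties \cite{BW}.
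\end{remark}

\subsection{General position and Newton polytopes}
Semicontinuity comes from extending sections off a special fiber. This is where the freedom to choose $\Delta$ is needed.

\begin{proof}[Proof of Theorem~\ref{thm-A}(c)]
An irreducible family of polynomials has a simultaneous log resolution over a dense open set, on which \eqref{eq-mC} is constant. So $d_{ij}$ is a constructible function, and it suffices to treat families $\tilde f=(f_c)_{c\in S}$ over a smooth affine curve. Fix $o\in S$. We show that $d_{ij}(f_o)\leq d_{ij}(f_c)$ for general $c$. After shrinking $S$, there is a function $t$ vanishing only at $o$, with $dt$ nowhere zero.

Take $X=\P^n\times S$, $B_1=V(x_0\cdots x_n\tilde f)$ and $B=B_1+\divi(t)$. Use the trivial logarithmic bundle of rank $n+2$ whose form is \eqref{eq-toric} for $\tilde f$, plus $\tau\,dt/t$. Choose a log resolution that is an isomorphism off $B_1$. The strict transform $Y_o$ of $\P^n\times\{o\}$ is then a log resolution for $f_o$; let $E_o$ be its boundary. All other components of $E$ lie over $B_1$. Hence, for $0<\epsilon'\ll\epsilon$, the semiample divisor
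\[
\Delta=\epsilon B_1-\epsilon'\divi(t)
\]
satisfies $\lfloor\pi^*\Delta\rfloor=-Y_o$.

On $Y_o$ we have $\Omega_Y^1(\log E)|_{Y_o}=\Omega^1_{Y_o}(\log E_o)\oplus\Ocal\,dt/t$. The two components of $\theta$ are the form \eqref{eq-toric} for $f_o$ and $\tau$. So $K^0/K^\Delta$ is quasi-isomorphic to the complex $K^0$ of $f_o$, placed on $\{\tau=0\}$. Theorem~\ref{thm-CM} gives an exact sequence
\[
0\to\Mcal^\Delta\to\Ncal\to\Ncal_{f_o}\to0,
\]
where $\Ncal_{f_o}$ is the sheaf $\Ncal$ of $f_o$.

Let $L$ be cut out by $n-i$ general linear forms in $x$ and $j$ general linear forms in $(w,\tau)$. The sequence stays exact on $L$, and $t$ stays a nonzerodivisor on $\Ncal|_L$. So the finite $\Ocal(S)$-module $Q=H^0(\Ncal(n-i,j)|_L)$ is free near $o$. By Lemma~\ref{lem-slice} for $\Delta$, the space $Q/tQ$ surjects onto $H^0(\Ncal_{f_o}(n-i,j)|_L)$. Hence $d_{ij}(f_o)\leq\operatorname{rank}Q$.

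By Lemma~\ref{lem-slice} again, $\Ncal(n-i,j)|_L$ has no higher cohomology. Thus $\operatorname{rank}Q$ is its Euler characteristic on a general fiber. The fiber $(Y_c,E_c)$ is a log resolution for $f_c$, and $\Omega^1_Y(\log E)|_{Y_c}$ is an extension of $\Omega^1_{Y_c}(\log E_c)$ by $\Ocal$. By \eqref{eq-res}, the restriction of $\Ncal$ to this fiber has the same class in $K$-theory as $\Ncal_{f_c}$ placed on $\{\tau=0\}$. Therefore $\operatorname{rank}Q=d_{ij}(f_c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}(d)]
Taking Euler characteristics in \eqref{eq-A} gives the formula for $\chi_y(U)$. By (c), it remains to show that $d_{nj}=\varphi_j(P)$ when $f$ is general with Newton polytope $P$.

Choose a smooth projective toric modification $Y\to\P^n$ on which $P$ defines a globally generated line bundle $\Ocal(P)$. By Bertini, the strict transform of $D$ is a smooth member of $|\Ocal(P)|$, transverse to the toric boundary. So $Y$ is a log resolution, and $\omega_Y(E)\cong\Ocal(P)$. The map $W\otimes\Ocal_Y\to\Omega_Y^1(\log E)$ is surjective, and its kernel is $\Ocal(-P)$ by taking determinants. The complex \eqref{eq-res} for $\Ncal$ therefore resolves $\Ocal(P)$ on the graph of a morphism $Y\to\P(W)$ that pulls $\Ocal(1)$ back to $\Ocal(P)$. Hence
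\[
\chi(\Ncal(0,b-1))=\chi(Y,\Ocal(bP))=\#(bP\cap\Z^{n+1})\qquad(b\geq1).
\]
The Koszul resolution of $L_{nj}$ shows that $d_{nj}$ is the $j$-th forward difference of this polynomial at $b=1$. That difference is $\varphi_j(P)$.
\end{proof}

\begin{remark}
The numbers $\varphi_j(P)$ form Breuer's $f^*$-vector \cite{Bre}. They count the $j$-simplices of a unimodular triangulation of $P$ when there is one. Some lattice polytopes have a non-unimodal $f^*$-vector \cite{BDHV}. So the log-concavity of the multidegrees $(d_{ii})_i$ does not extend to the rows $(d_{ij})_j$.
\end{remark}

\subsection{The structure sheaf of the graph}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Proposition~\ref{prop-basic} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Assume (c). We may suppose $d=n-1\geq1$. The inclusion $\Ocal_\Gamma(-n-1,0)\subseteq\Mcal$ has a cokernel of class zero, so it is an equality. Thus $I_1J^b\subseteq I_{b+1}=J^{b+1}$ for $b\gg0$. It follows that $I_1$ is integral over $J$. Hence $I_1^{b+c}=I_1^cJ^b$ for some $c$ and all $b$, and so
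\begin{equation}\label{eq-powers}
I_1^b=J^b\qquad\text{for }b\gg0.
\end{equation}
Recall that $I_1=\adj(D)$. Fix a point $x\in D$, of multiplicity $e$.

\emph{Step 1: the analytic branches of $D$ at $x$ are smooth.} The argument is in the spirit of \cite{Shi}. Take a resolution $\mu\colon\widetilde D\to D$ with $\mathfrak m_x\Ocal_{\widetilde D}=\Ocal(-A)$, where $G=A_{\mathrm{red}}$ has simple normal crossings. Write $\omega=\omega_{\widetilde D}$ and $\Ocal_G(1)=\Ocal(-A)|_G$.

The sheaf $J\omega_D$ is generated by restrictions of regular $d$-forms on $\P^n$. In coordinates $z_i$ centered at $x$ we have $dz_i=z_i\,(dz_i/z_i)$, so these forms pull back to sections of $\omega(G-dA)$. Since $I_1$ is integral over $J$, the same holds for $I_1\omega_D=\mu_*\omega$. Thus
\begin{equation}\label{eq-order}
\mu_*\omega=\mu_*\omega(G-dA).
\end{equation}
By relative Kawamata--Viehweg vanishing, $\omega(-jA)$ has no higher direct images for $j\geq0$. The same is true of $\omega(G-jA)=\omega(\lceil-(j-\epsilon)A\rceil)$ for $j\geq1$. In particular,
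\[
\ell(j)=\operatorname{length}\bigl(\mu_*\omega/\mu_*\omega(-jA)\bigr)=\chi(\omega|_{jA})
\]
is a polynomial in $j\geq0$, with leading term $ej^d/d!$. By \eqref{eq-order} it vanishes at $0,\dots,d-1$. Hence $\ell(d)=e$.

Now use the sequences $0\to\omega(-jA)\to\omega(G-jA)\to\omega_G(j)\to0$. With \eqref{eq-order}, they show that $\omega_G(j)$ has no cohomology for $1\leq j<d$, and that $h^0(\omega_G(d))=\ell(d)=e$. Choosing $d$ sections that generate $\Ocal_G(1)$ gives an exact Koszul complex
\[
0\to\omega_G\to\omega_G(1)^{\oplus d}\to\cdots\to\omega_G(d)\to0.
\]
It yields $e=h^{d-1}(\omega_G)=h^0(\Ocal_G)$. The last number counts the branches of $D$ at $x$. So every branch has multiplicity one.

\emph{Step 2: the branches are transverse.} In the analytic local ring write $f=f_1\cdots f_e$, and let $l_i\neq0$ be the linear part of $f_i$. Let $T$ be the tangent space at $x$ of the torus orbit through $x$. We must show that the $l_i|_T$ are linearly independent. The ideal $I_1$ is generated by the $f/f_i$. The ideal $J$ is generated by $f$ and the sums $\sum_i\delta(f_i)f/f_i$, where the values $\delta(x)$ fill $T$.

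First restrict \eqref{eq-powers} to $D$. We have $I_1^b\Ocal_D=\bigoplus_i(f/f_i)^b\,\Ocal/(f_i)$, whose fiber at $x$ is $\C^e$. The image of $J^b$ in this fiber is spanned by the vectors $(l_1(v)^b,\dots,l_e(v)^b)$ with $v\in T$. So the $l_i$ are pairwise nonproportional, and the space $Q$ spanned by the rational functions $1/l_i$ has dimension $e$.

Next take the terms of degree $b(e-1)$ in \eqref{eq-powers}. This gives $Q^b=(Q')^b$ for $b\gg0$, where
\[
Q'=\Bigl\{\sum_i l_i(v)/l_i\ \Big|\ v\in T\Bigr\}\subseteq Q.
\]
The graded domains $\C[Q']\subseteq\C[Q]$ thus agree in large degrees, so this extension is finite and birational. Let $r$ be the rank of the $l_i$ and $r'$ the rank of the $l_i|_T$. Then
\[
r=\dim\C[Q]=\dim\C[Q']\leq\dim Q'\leq r'\leq r.
\]
Hence $\C[Q']$ is a polynomial ring in $r'$ variables. Being normal, it equals $\C[Q]$. We conclude that $e=\dim Q=r'$, as required.
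\end{proof}

\begin{example}[Plane curves]\label{ex-cubics}
If $n=2$ and $x_0x_1x_2f$ is squarefree, Proposition~\ref{prop-basic} gives $I_b=J^{b-1}\adj(D)$ for all $b\geq1$. Compare a cuspidal cubic with the union of a smooth conic and a transverse line, both in general position with respect to $\Hcal$. In either case $J$ is a local complete intersection of colength $2$, so $J^b$ has colength $b(b+1)$. The two curves therefore have the same classes $[J^b]$, the same class $[\Ocal_\Gamma]$, and the same multidegrees $(1,3,7)$.

On the other hand, $I_b$ has colength $b^2$ for the first curve and $b(b+1)$ for the second. By Theorem~\ref{thm-B}(b), the motivic Chern class of the second standard complement exceeds that of the first by $(1+y)[\Ocal_{\mathrm{pt}}]$. So no formula in terms of $[\Ocal_\Gamma]$ alone can compute $\mC(U)$.
\end{example}

\end{document}
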